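\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newtheorem{conj}{Conjecture}

\begin{document}

\begin{center}
\textsc{\Large A Diophantine dichotomy for all fixed points\\[2pt] of the Minkowski question mark function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gayfulin and Shulga proved that the smallest and the greatest fixed points of the Minkowski function $?(x)$ in $(0,\frac12)$ have irrationality exponent $2$. We show that every irrational fixed point either has exponent $2$, with a uniform irrationality measure, or is a Liouville number at which $?'(x)=0$. Points of the second kind are isolated. We do not rule them out, but we give an exact criterion for their existence and show that they do appear after arbitrarily small dyadic shifts of $?(x)$. We also prove that $|?(p/q)-p/q|\le q^{-2}$ has only $O(Q^\varepsilon)$ solutions with $q\le Q$, and we sharpen the irrationality measure of the two extreme fixed points.
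\end{abstract}

\section{Introduction}
Write an irrational number $x\in(0,1)$ as a continued fraction
$$x=[a_1,a_2,\ldots]=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}$$
and put
$$r_n=\frac{p_n}{q_n}=[a_1,\ldots,a_n],\qquad S_n=a_1+\ldots+a_n.$$
For a rational $r\in(0,1)$ let $q(r)$ be its denominator and $S(r)$ the sum of its partial quotients, which is the same for both expansions of $r$. The irrationality exponent of $x$ is the supremum of those $\mu$ for which $|x-p/q|<q^{-\mu}$ has infinitely many solutions. If it is infinite, $x$ is a Liouville number. Throughout, $\varphi=\frac{1+\sqrt5}{2}$ and $\log$ is the natural logarithm.

The Minkowski question mark function is given by the formula of Denjoy \cite{Den} and Salem \cite{Salem},
\begin{equation}\label{denjoy}
?(x)=\sum_{k\ge1}(-1)^{k+1}\,2^{1-S_k},
\end{equation}
with a finite sum for rational arguments. It is an increasing homeomorphism of $[0,1]$ satisfying $?(1-x)=1-{?(x)}$. Its rational fixed points are $0$, $\frac12$ and $1$, and each of the intervals $(0,\frac12)$, $(\frac12,1)$ contains an irrational one. The following well-known problem is open (see \cite{Mosh,GS}).

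\begin{conj}\label{conj}
The equation $?(x)=x$ has exactly five solutions in $[0,1]$.
\end{conj}

Gayfulin and Shulga \cite{GS} studied the smallest and the greatest fixed points in $(0,\frac12)$. We call these the \emph{extreme} fixed points. For them they proved that $a_{n+1}\le S_n$, then that $a_{n+1}<\kappa_1S_n+2\log_2S_n$ with $\kappa_1=2\log_2\varphi-1$, and finally that
\begin{equation}\label{GSmeasure}
\Bigl|x-\frac pq\Bigr|>\frac{1}{\bigl(\frac{2\kappa_1}{\log 2}\log q+O(\log\log q)\bigr)q^2},\qquad \frac{2\kappa_1}{\log2}=1.1209\ldots,
\end{equation}
for large $q$. Their arguments need the fixed point to be isolated and repelling on at least one side \cite[Remark 3]{GS}. To our knowledge, no such estimates have been obtained for other fixed points. They also showed that Conjecture \ref{conj} is true if
\begin{equation}\label{GSineq}
\Bigl|?\Bigl(\frac pq\Bigr)-\frac pq\Bigr|>\frac1{2q^2}
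\end{equation}
for all but finitely many reduced fractions.

In this paper we consider an arbitrary irrational fixed point, with no assumption on the behaviour of $?(x)$ near it.

\section{Main results}
Our main result is the following dichotomy.

\begin{theor}\label{th1}
There is an absolute constant $C$ such that every irrational fixed point $x=[a_1,a_2,\ldots]$ of the Minkowski function has exactly one of the following properties.
\begin{enumerate}
\item[\rm(I)] For all $n\ge1$ one has $a_{n+1}<2S_n$ and
\begin{equation}\label{quot}
a_{n+1}\le S_n+\sqrt{2S_n}+C,
\end{equation}
and for all integers $p$ and $q\ge1$
\begin{equation}\label{measure}
\Bigl|x-\frac pq\Bigr|>\frac{1}{C\,q^2\,2^{\sqrt{2\log_2q}}}.
\end{equation}
In particular, the irrationality exponent of $x$ is $2$.
\item[\rm(II)] $x$ is a Liouville number and $?'(x)=0$.
\end{enumerate}
\end{theor}

The proof is in Section \ref{s4}. A point of type (II) is an isolated fixed point which attracts from both sides. So the exponent is $2$ for every irrational fixed point which is not isolated or not attracting, and hence for all but at most countably many fixed points. No fixed point has exponent strictly between $2$ and $\infty$.

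One would like to prove that (II) never happens, as Conjecture \ref{conj} predicts. We have not been able to do this. The next theorem says exactly what is missing. Call a rational $r\in(0,1)$, $r\ne\frac12$, \emph{exceptional} if
$$|?(r)-r|\le\frac1{2S(r)\,q(r)^2}.$$

\begin{theor}\label{th2}
The fixed points of type {\rm(II)} are precisely the limits of the orbits $r,\,?(r),\,?(?(r)),\ldots$ of exceptional fractions $r$. All irrational fixed points have irrationality exponent $2$ if and only if the set of exceptional fractions is finite, and in that case this set is empty.
\end{theor}

Theorem \ref{th2} is proved in Section \ref{s5}. In Section \ref{s6} we show by an entropy argument that exceptional fractions, and indeed all counterexamples to \eqref{GSineq}, are very rare.

\begin{theor}\label{th3}
For every $\varepsilon>0$ the number of reduced fractions $p/q\in[0,1]$ with
$$q\le Q,\qquad \Bigl|?\Bigl(\frac pq\Bigr)-\frac pq\Bigr|\le\frac1{q^2}$$
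is $O_\varepsilon(Q^\varepsilon)$. Moreover, for $0<\delta<1$ the set $\{y:|?(y)-y|\le\delta\}$ can be covered by $O_\varepsilon(\delta^{-\varepsilon})$ intervals of length $\delta$. Thus the set of fixed points has box dimension zero.
\end{theor}

For the extreme fixed points we lower the constant in \eqref{GSmeasure}.

\begin{theor}\label{th4}
Put
$$\kappa=\frac2{\log2}-\frac1{\log\varphi}=0.8073\ldots,\qquad \kappa'=2\log_2(1+\sqrt2)-2=0.5431\ldots.$$
There is a constant $C$ such that an extreme fixed point $x$ satisfies
$$\Bigl|x-\frac pq\Bigr|>\frac1{(\kappa\log q+2\log_2\log q+C)\,q^2}\qquad\text{and}\qquad a_{n+1}<\kappa'n+2\log_2n+C$$
for all integers $p$, $q\ge2$ and $n\ge1$.
\end{theor}

The coefficient of $n$ in \cite[Corollary 5.1]{GS} is $1.709\ldots$. The short proof of Theorem \ref{th4}, given in Section \ref{s7}, starts from the same inequality as \cite{GS} and uses it with less loss.

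The last theorem shows that (II) cannot be excluded by an argument which is insensitive to small dyadic shifts of $?(x)$. It is proved in the Appendix.

\begin{theor}\label{th5}
For every dyadic rational $c$, each irrational solution $x\in(0,1)$ of $?(x)+c=x$ has irrationality exponent $2$ or $\infty$. Liouville solutions exist for $c=2^{-k}$, $k\ge4$. Furthermore, every fixed point of $?(x)$ is a limit of Liouville solutions belonging to dyadic rationals $c\to0$.
\end{theor}

\section{Preliminaries}
We use two classical facts (see \cite{Khin}). The first is
\begin{equation}\label{cf}
\frac1{(a_{n+1}+2)q_n^2}<|x-r_n|<\frac1{a_{n+1}q_n^2}.
\end{equation}
The second is Legendre's theorem: if $|x-p/q|<1/(2q^2)$, then $p/q$ is a convergent of $x$. Since the series \eqref{denjoy} alternates, for irrational $x$ we also have
\begin{equation}\label{tail}
|?(x)-{?(r_n)}|<2^{1-S_{n+1}}.
\end{equation}

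The estimates in the first lemma are standard. Put $\lambda_a=\frac{a+\sqrt{a^2+4}}2$.

\begin{lem}\label{cont}
\begin{enumerate}
\item[\rm(a)] $\max\{S_n,\ a_1\cdots a_n,\ \varphi^{n-1}\}\le q_n\le\lambda_{a_1}\cdots\lambda_{a_n}\le\varphi^{S_n}$.
\item[\rm(b)] For rational $r\in(0,1)$ one has $q(r)\le2^{S(r)-1}$, with strict inequality if $S(r)\ge3$.
\item[\rm(c)] If rationals $z_i\in(0,1)$ tend to an irrational number, then $q(z_i)/S(z_i)\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The lower bounds follow by induction from $q_{n+1}=a_{n+1}q_n+q_{n-1}$. The number $q_n$ is the upper left entry of the product of the symmetric matrices $\left(\begin{smallmatrix}a_i&1\\1&0\end{smallmatrix}\right)$, whose norms are $\lambda_{a_i}$. Finally $\lambda_1=\varphi$, $\lambda_2<\varphi^2$, and $\lambda_a<a+1<\varphi^a$ for $a\ge3$.

(b) If $S(r)\le3$, then $q(r)=S(r)$. For $S\ge4$ we have $\varphi^S<2^{S-1}$.

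(c) Let the limit be $[a_1,a_2,\ldots]$ and fix $k$. For large $i$ we have $z_i=[a_1,\ldots,a_k,b_1,\ldots,b_l]$. By the matrix product, $q(z_i)$ is at least $q_k$ times the denominator of $[b_1,\ldots,b_l]$. So (a) gives $q(z_i)\ge q_k(S(z_i)-S_k)$. As $q(z_i)\to\infty$, we get $\limsup S(z_i)/q(z_i)\le1/q_k$ for every $k$.
\end{proof}

Next we recall the self-similarity of $?(x)$. Let
$$A_0(t)=\frac t{1+t},\qquad A_1(t)=\frac1{2-t},\qquad D_0(t)=\frac t2,\qquad D_1(t)=\frac{t+1}2.$$
For a word $u=u_1\ldots u_n\in\{0,1\}^n$ put $A_u=A_{u_1}\circ\dots\circ A_{u_n}$, and define $D_u$ in the same way. We call $I_u=A_u([0,1])=[\frac pq,\frac{p'}{q'}]$ a \emph{Farey interval of level $n$}. One has
\begin{equation}\label{self}
A_u(t)=\frac{p(1-t)+p't}{q(1-t)+q't},\qquad p'q-pq'=1,\qquad ?(A_u(t))=D_u(?(t)).
\end{equation}
The mediant $\frac{p+p'}{q+q'}$ splits $I_u$ into $I_{u0}$ and $I_{u1}$. Every rational $r\in(0,1)$ is the mediant of exactly one Farey interval $I(r)$, and the level of $I(r)$ is $S(r)-2$.

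\begin{lem}\label{flat}
Let $r=p/q\in(0,1)$ be reduced and let $S=S(r)$.
\begin{enumerate}
\item[\rm(a)] If $y\in I(r)$, then $|?(y)-{?(r)}|\le2^{2-S}q^2|y-r|$.
\item[\rm(b)] If $K$ is a positive integer and $|y-r|\le1/(Kq^2)$, then $|?(y)-{?(r)}|\le2^{2-S-K}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p'/q'$ be the endpoint of $I(r)$ on the same side of $r$ as $y$. Then $q'<q$ and $|r-p'/q'|=1/(qq')>q^{-2}$, so $y\in I(r)$ in case (b) too. Write $y=\frac{p(1-t)+p't}{q(1-t)+q't}$ with $t\in[0,1]$. By \eqref{self} and the symmetry of $?(x)$,
$$|?(y)-{?(r)}|=2^{1-S}\,?(t),\qquad |y-r|=\frac t{q\,(q(1-t)+q't)}\ge\frac t{q^2}.$$
In case (b) we get $t\le1/K$, so $?(t)\le2^{1-K}$. For (a) it suffices to check that $?(t)\le2t$. Indeed, if $\frac1{k+1}<t\le\frac1k$, then $?(t)\le2^{1-k}\le\frac2{k+1}$.
\end{proof}

The following criterion is known (cf.\ \cite{DKM}). We include its short proof.

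\begin{lem}\label{deriv}
If $x$ is irrational and $q_n^2/2^{S_n}\to0$, then $?'(x)=0$.
\end{lem}
\begin{proof}
For $y\neq x$ let $I(r)$ be the smallest Farey interval containing $x$ and $y$. Then $r$ lies between $x$ and $y$, and $r=[a_1,\ldots,a_n,t]$ with $1\le t\le a_{n+1}$, where $n\to\infty$ as $y\to x$. We have $q(r)\le(t+1)q_n$ and $S(r)=S_n+t$. Applying Lemma \ref{flat}(a) to $x$ and to $y$, we get
$$\frac{|?(y)-{?(x)}|}{|y-x|}\le\frac{4(t+1)^2}{2^t}\cdot\frac{q_n^2}{2^{S_n}}\le\frac{9q_n^2}{2^{S_n}}.\qedhere$$
\end{proof}

The next lemma turns a bound for $a_{n+1}$ in terms of $S_n$ into a bound in terms of $q_n$. It replaces the inequality $2^{S_n}\ll q_n^2$ of \cite{GS}, whose proof requires a repelling side.

\begin{lem}\label{growth}
Let $B\ge1$. Suppose that $a_1\le B$ and $a_{n+1}\le BS_n$ for all $n\ge1$. Then, with implied constants depending only on $B$:
\begin{enumerate}
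\item[\rm(a)] $\log_2S_n\ll1+\sqrt{\log_2q_n}$;
\item[\rm(b)] if also $a_{n+1}\le S_n+B\sqrt{S_n}$ for all $n\ge1$, then $\log_2S_n\le\sqrt{2\log_2q_n}+O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $R=1+\sqrt{\log_2q_n}$ and $L_k=\log_2S_k$. For $k\ge2$ put $\Delta_k=L_k-L_{k-1}$ and $\theta_k=\min(\Delta_k,1)$. The function $1-2^{-\theta}$ is concave, so
\begin{equation}\label{ak}
a_k=S_k(1-2^{-\Delta_k})\ge\tfrac12\theta_kS_k.
\end{equation}
If $a_k\ge2$, then \eqref{ak} and $\theta_k\log_2(1/\theta_k)\le1$ give
$$\theta_kL_k\le\theta_k+\theta_k\log_2a_k+1=2\theta_k+\theta_k\log_2a_k+(1-\theta_k)\le2\theta_k+\log_2a_k.$$
If $a_k=1$, then \eqref{ak} and $S_k\ge k$ give $\theta_kL_k\le2L_k/S_k\ll(\log k)/k$. By Lemma \ref{cont}(a) we have $a_1\cdots a_n\le q_n$ and $n\ll R^2$, whence $\log^2n\ll R$. Therefore
\begin{equation}\label{sumtheta}
\sum_{k=2}^n\theta_kL_k\le\log_2q_n+2L_n+O(R).
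\end{equation}
On the other hand,
\begin{equation}\label{telescope}
L_n^2-L_1^2=\sum_{k=2}^n\Delta_k(L_k+L_{k-1})\le2\sum_{k=2}^n\Delta_kL_k.
\end{equation}

(a) We have $\Delta_k\le\theta_k\log_2(1+B)$. So \eqref{sumtheta} and \eqref{telescope} give $L_n^2\ll R^2+L_n$, and $L_n\ll R$.

(b) If $\Delta_k>1$, then $\Delta_k-\theta_k=\log_2\frac{S_k}{2S_{k-1}}\ll S_k^{-1/2}$. From one such index to the next, $S_k$ at least doubles. Hence $\sum_k(\Delta_k-\theta_k)L_k\ll1$. Now \eqref{sumtheta}, \eqref{telescope} and (a) give $L_n^2\le2\log_2q_n+O(R)$, and (b) follows.
\end{proof}

Finally, we quote the location of the fixed points.

\begin{lem}[{\cite[Lemma 3.4]{GS}}]\label{loc}
If $?(x)=x$ and $0<x<\frac12$, then $\frac25<x<\frac37$.
\end{lem}

By symmetry, every irrational fixed point therefore has the form $[2,2,\ldots]$ or $[1,1,2,\ldots]$.

\section{Proof of Theorem \ref{th1}}\label{s4}
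With the Appendix in mind, in this section and the next we work with
$$f(x)={?(x)}+c,$$
where $c$ is a fixed dyadic rational. Let $s_0$ be the least integer such that $s_0\ge3$ and $2^{s_0-2}c\in\mathbb Z$. For $c=0$ we have $s_0=3$. By \eqref{denjoy}, for rational $r\in(0,1)$ the number $?(r)$ is an odd integer divided by $2^{S(r)-1}$. Together with Lemma \ref{cont}(b) this shows that
\begin{equation}\label{denom}
\text{if } S(r)\ge s_0, \text{ then the denominator of } f(r) \text{ is } 2^{S(r)-1}>q(r).
\end{equation}

In the next three lemmas $x\in(0,1)$ is an irrational fixed point of $f$. The first is a form of the folding lemma (see \cite{PS}). For the Minkowski function this lemma appears in \cite[Lemma 3.2]{GS} and \cite[Corollary 1]{Sh}. Shulga \cite{Sh} used it to construct a set of numbers with very large partial quotients which $?(x)$ maps into itself. Here the number and its image coincide, so one large partial quotient of $x$ produces another partial quotient of $x$.

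\begin{lem}\label{fold}
Suppose that $S_n\ge s_0$ and $d=a_{n+1}-S_n\ge0$. Then $f(r_n)=r_m$ for some $m>n$, and
$$q_m=2^{S_n-1},\qquad a_{m+1}\ge2^{d+1}-1.$$
\end{lem}
\begin{proof}
By \eqref{denom}, the denominator of $f(r_n)$ is $Q=2^{S_n-1}>q_n$. By \eqref{tail},
$$|x-f(r_n)|=|?(x)-{?(r_n)}|<2^{1-2S_n-d}=\frac1{2^{d+1}Q^2}.$$
Legendre's theorem shows that $f(r_n)$ is a convergent $r_m$, and $m>n$ because $Q>q_n$. The left inequality in \eqref{cf} gives $a_{m+1}+2>2^{d+1}$.
\end{proof}

\begin{lem}\label{liouv}
Suppose that $S_n\ge s_0$ and $a_{n+1}\ge2S_n$ for some $n$. Then $x$ is a Liouville number, $?'(x)=0$, and the orbit of $r_n$ under $f$ converges to $x$.
\end{lem}
\begin{proof}
In Lemma \ref{fold} we have $d\ge S_n$, so
$$a_{m+1}\ge2^{S_n+1}-1=4q_m-1\ge2q_m\ge2S_m.$$
Thus $m$ satisfies the same hypothesis as $n$. By induction there are indices $n=n_0<n_1<\ldots$ such that for all $i\ge0$
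$$r_{n_{i+1}}=f(r_{n_i}),\qquad q_{n_{i+1}}=2^{S_{n_i}-1},\qquad a_{n_i+1}\ge2S_{n_i},$$
and $a_{n_i+1}\ge2q_{n_i}$ for $i\ge1$. In particular the orbit of $r_n$ tends to $x$. For $i\ge1$, \eqref{tail} gives
$$|x-r_{n_{i+1}}|=|?(x)-{?(r_{n_i})}|<2^{-2q_{n_i}}<q_{n_{i+1}}^{-2q_{n_i}/S_{n_i}}.$$
By Lemma \ref{cont}(c), $q_{n_i}/S_{n_i}\to\infty$. Hence $x$ is a Liouville number.

If $n_i<j\le n_{i+1}$, then $S_j\ge S_{n_i}+a_{n_i+1}\ge3S_{n_i}$ and $q_j\le q_{n_{i+1}}<2^{S_{n_i}}$. So $2^{S_j}>q_j^3$ for every $j>n$, and Lemma \ref{deriv} gives $?'(x)=0$.
\end{proof}

\begin{lem}\label{two}
Suppose that $a_{n+1}<2S_n$ whenever $S_n\ge s_0$. Let $B\ge2$ be an upper bound for $a_1$ and for all $a_{n+1}$ with $S_n<s_0$. Then \eqref{quot} and \eqref{measure} hold with $C$ depending only on $B$.
\end{lem}
\begin{proof}
Let $S_n\ge s_0$ and $d=a_{n+1}-S_n\ge0$. For the index $m$ from Lemma \ref{fold} we have $2^{d+1}-1\le a_{m+1}\le2S_m-1$. Thus
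\begin{equation}\label{boot}
a_{n+1}-S_n\le\log_2S_m,\qquad\text{where }\log_2q_m=S_n-1.
\end{equation}
For all other $n\ge1$ we have $a_{n+1}-S_n\le B$.

Lemma \ref{growth}(a) applies to $x$. Used at the index $m$, it turns \eqref{boot} into $a_{n+1}\le S_n+O(\sqrt{S_n})$, and this now holds for all $n$. So Lemma \ref{growth}(b) applies, with a larger constant in place of $B$:
\begin{equation}\label{Sq}
\log_2S_k\le\sqrt{2\log_2q_k}+O(1)\qquad(k\ge1).
\end{equation}
Substituting \eqref{Sq} with $k=m$ into \eqref{boot}, we obtain \eqref{quot}.

By \eqref{Sq} we also have $a_{n+1}\le BS_n\ll2^{\sqrt{2\log_2q_n}}$. With \eqref{cf} and $a_1\le B$, this proves \eqref{measure} for convergents. For other reduced fractions \eqref{measure} follows from Legendre's theorem. It extends to non-reduced fractions because its right-hand side decreases with $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
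Take $c=0$ and $s_0=3$. By Lemma \ref{loc}, $x=[2,2,\ldots]$ or $x=[1,1,2,\ldots]$. So $a_1\le2$, and if $S_n<3$, then $a_{n+1}\le2$ and $a_{n+1}<2S_n$. If $a_{n+1}\ge2S_n$ for some $n$, then $S_n\ge3$ and Lemma \ref{liouv} gives (II). Otherwise Lemma \ref{two} with $B=2$ gives (I). The two properties are incompatible by \eqref{measure}.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s5}
Call a rational $r\in(0,1)$ \emph{exceptional for $f$} if
$$S(r)\ge s_0\qquad\text{and}\qquad|f(r)-r|\le\frac1{2S(r)q(r)^2}.$$
For $c=0$ this agrees with the earlier definition.

\begin{lem}\label{orbit}
Let $r$ be exceptional for $f$. Then the fractions $z_0=r$, $z_{i+1}=f(z_i)$ are distinct and exceptional for $f$. They converge to a Liouville fixed point $x$ of $f$, and $|x-r|<q(r)^{-2}$.
\end{lem}
\begin{proof}
Put $S=S(r)$ and $Q_i=q(z_i)$. Since $|z_1-r|<1/q(r)$, we have $z_1\in(0,1)$. By \eqref{denom}, $Q_1=2^{S-1}>Q_0$, so $S(z_1)\ge S$ by Lemma \ref{cont}(b). Lemma \ref{flat}(b) with $K=2S$ gives
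$$|f(z_1)-z_1|=|?(z_1)-{?(r)}|\le2^{2-3S}=\frac1{2Q_1^3}.$$
As $S(z_1)\le Q_1$, the fraction $z_1$ is exceptional.

By induction all $z_i$ are exceptional, $Q_1<Q_2<\ldots$ are powers of $2$, and $|z_{i+1}-z_i|\le1/(2Q_i^3)$ for $i\ge1$. The sequence $z_i$ is strictly monotone because $f$ is strictly increasing. So its limit $x$ satisfies
$$0<|x-z_i|\le Q_i^{-3}\qquad(i\ge1).$$
Hence $x$ is an irrational fixed point of $f$ in $(0,1)$, and $|x-r|\le|z_1-r|+Q_1^{-3}<q(r)^{-2}$. By Legendre's theorem and \eqref{cf}, each $z_i$ with $i\ge1$ is a convergent $r_n$ of $x$ with $a_{n+1}>q_n-2$. By Lemma \ref{cont}(c), $a_{n+1}\ge2S_n$ when $i$ is large. Lemma \ref{liouv} shows that $x$ is a Liouville number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $c=0$. By Lemma \ref{orbit} and Theorem \ref{th1}, the orbit of an exceptional fraction tends to a point of type (II).

Conversely, let $x$ be of type (II). By the proof of Theorem \ref{th1} there is an $n$ with $S_n\ge3$ and $a_{n+1}\ge2S_n$, and by Lemma \ref{liouv} the orbit of $r_n$ tends to $x$. The numbers $r_n$ and $?(r_n)$ lie on the same side of $x$. So \eqref{cf} and \eqref{tail} give
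$$|?(r_n)-r_n|\le\max\Bigl\{\frac1{2S_nq_n^2},\ 2^{1-3S_n}\Bigr\}=\frac1{2S_nq_n^2},$$
where we used $S_n\le q_n\le2^{S_n-1}$. Thus $r_n$ is exceptional.

The second assertion follows, since by Lemma \ref{orbit} one exceptional fraction produces infinitely many.
\end{proof}

\noindent\textbf{Remark 1.} According to the computation in \cite[Remark 6]{GS}, among the fractions in $(0,\frac12)$ with $q<30000$ only $\frac37$ and $\frac8{19}$ violate \eqref{GSineq}. For them $|?(r)-r|$ equals $\frac1{112}$ and $\frac1{1216}$, so neither is exceptional.

\section{Proof of Theorem \ref{th3}}\label{s6}
Let $W_N$ be the set of words $u\in\{0,1\}^N$ such that $I_u$ contains a point $y$ with $|?(y)-y|\le2^{-N}$. We shall prove that
\begin{equation}\label{subexp}
\log_2|W_N|=o(N).
\end{equation}
This implies the theorem. Indeed, each such $y$ lies within $2^{-N}$ of one of the intervals $?(I_u)$, $u\in W_N$. So the set $\{y:|?(y)-y|\le2^{-N}\}$ is covered by $|W_N|$ intervals of length $3\cdot2^{-N}$, which gives the covering statement. Distinct fractions with $2^k\le q<2^{k+1}$ are more than $4^{-k-1}$ apart, so at most $13|W_{2k}|$ of them satisfy $|?(p/q)-p/q|\le q^{-2}$. Summing over $k\le\log_2Q$ gives the counting statement.

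To prove \eqref{subexp} we magnify the equation $?(y)=y$ around its approximate solutions and pass to a stationary limit. This device is due to Furstenberg \cite{Fur}; see \cite{Wu} for its use in intersection problems. Each magnified equation has the form $?(s)=M(s)$ with a M\"obius map $M$, whose pole records the preceding letters. We show that two solutions determine this pole, and that this leaves no room for positive entropy.

We first need a lemma on the lengths of Farey intervals.

\begin{lem}\label{dist}
Let $u\in\{0,1\}^n$ and let $\bar u$ be the reversed word. Then $|I_{\bar u}|$ and all values of $A_u'$ on $[0,1]$ lie between $|I_u|/(n+1)$ and $(n+1)|I_u|$.
\end{lem}
\begin{proof}
In the notation of \eqref{self}, $(q,q')=(1,1)N_{u_1}\cdots N_{u_n}$, where $N_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $N_1=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. By induction $q/q'$ and $q'/q$ are at most $n+1$. Since $|I_u|=1/(qq')$ and $A_u'(t)=(q(1-t)+q't)^{-2}$, the claim about $A_u'$ follows. We also get $4\le(q+q')^2|I_u|\le n+4$. It remains to see that $q+q'$ is the same for $u$ and $\bar u$. This number is the sum of the entries of $N_{u_1}\cdots N_{u_n}$. Reflection in the antidiagonal preserves the sum of the entries, fixes $N_0$ and $N_1$, and reverses products.
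\end{proof}

\noindent\textbf{Step 1. The dynamical system.}
For $v\in\{0,1\}^{\mathbb N}$ let $\pi(v)$ be the common point of the intervals $I_{v_1\ldots v_n}$. The map $\pi$ is continuous, onto $[0,1]$, and at most two-to-one. For $w\in\{0,1\}^{\mathbb Z}$ put
$$w^+=w_1w_2\ldots,\qquad\eta=\pi(w^+),\qquad\xi=\pi(w_0w_{-1}w_{-2}\ldots).$$
Consider the space of pairs $(\alpha,\beta)$ of real polynomials of degree at most $1$, with the norm $\max_{[0,1]}|\alpha|+\max_{[0,1]}|\beta|$. Let $\Sigma$ be its unit sphere. With $e_0(s)=1+s$ and $e_1(s)=2-s$, define linear bijections of this space by
$$G_b(\alpha,\beta)=\bigl(e_b\cdot(\alpha\circ A_b),\ e_b\cdot((2\beta-b\alpha)\circ A_b)\bigr),\qquad b=0,1.$$
Then $G_b$ replaces the quotient $M=\beta/\alpha$ by $D_b^{-1}\circ M\circ A_b$. On the compact space $X=\{0,1\}^{\mathbb Z}\times\Sigma$ define the homeomorphism
$$T(w,\alpha,\beta)=\Bigl(\sigma w,\ \frac{G_{w_1}(\alpha,\beta)}{\|G_{w_1}(\alpha,\beta)\|}\Bigr),\qquad(\sigma w)_i=w_{i+1}.$$

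Put $k_\xi(s)=\xi(1-s)+(1-\xi)s$. This polynomial is positive on $(0,1)$, and direct calculation gives $e_b(s)k_\xi(A_b(s))=e_b(\xi)k_{A_b(\xi)}(s)$. Since $\xi\circ T=A_{w_1}(\xi)$, the closed set
$$Y=\{(w,\alpha,\beta)\in X:\ \alpha\in\mathbb R\,k_\xi\}$$
satisfies $TY\subset Y$. Finally, define the continuous maps
$$E=|\alpha(\eta)\,?(\eta)-\beta(\eta)|,\qquad Z=\bigl((w_i)_{i\le0},\alpha,\beta\bigr).$$
We think of $Z$ as the past. As the maps $G_b$ are invertible, for $j\ge0$
\begin{equation}\label{past}
Z\circ T^j\ \text{ and }\ (Z,w_1,\ldots,w_j)\ \text{ determine each other.}
\end{equation}
Below, $H$ denotes Shannon entropy in bits.

\medskip
\noindent\textbf{Step 2. A measure of positive entropy.}
Suppose that \eqref{subexp} is false. We claim that there is an ergodic $T$-invariant probability measure $P$ with
\begin{equation}\label{P}
P(Y)=1,\qquad E=0\ \text{ almost surely},\qquad h:=H_P(w_1\mid Z)>0.
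\end{equation}

For each $u\in W_N$ choose $y\in I_u$ with $|?(y)-y|\le2^{-N}$, and then a sequence $w$ with
$$w_1\ldots w_N=u,\qquad\eta=y,\qquad w_0w_{-1}w_{-2}\ldots=0111\ldots.$$
Here $\xi=\frac12$, so $\omega_u=(w,\frac12,\frac s2)$ belongs to $Y$. At the point $T^j\omega_u$ we have $\beta/\alpha=D_v^{-1}\circ A_v$ and $\eta=A_v^{-1}(y)$, where $v=u_1\ldots u_j$. By \eqref{self} and $|\alpha|\le1$,
$$E(T^j\omega_u)\le2^j\,|?(y)-y|\le2^{j-N}.$$
Let $\rho_N$ be the uniform measure on the points $\omega_u$, and let $P_N=\frac1N\sum_{j=0}^{N-1}T^j_*\rho_N$. Then $P_N(Y)=1$ and $\int E\,dP_N\le1/N$.

For any probability measure $P$ on $X$,
$$H_P(w_1\mid Z)=\inf_g\int-\log_2g(w_1,Z)\,dP,$$
where $g$ runs over positive continuous functions with $g(0,\cdot)+g(1,\cdot)=1$. So this entropy is concave and upper semicontinuous in $P$. The past $Z$ is constant on the support of $\rho_N$. Hence concavity, \eqref{past} and the chain rule give
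$$H_{P_N}(w_1\mid Z)\ge\frac1N\sum_{j=0}^{N-1}H_{\rho_N}(w_{j+1}\mid w_1\ldots w_j)=\frac{\log_2|W_N|}N.$$
A weak limit $P$ of a suitable subsequence of $P_N$ is therefore invariant and satisfies \eqref{P}.

The $\sigma$-algebras $\mathcal Z_j$ generated by $Z\circ T^j$ increase and generate the Borel $\sigma$-algebra. If $F$ is a bounded invariant function, then $\|F-\mathbb E(F\mid\mathcal Z_j)\|_1$ does not depend on $j$ and tends to $0$. So $F$ is almost surely a function of $Z$. Consequently $H_P(w_1\mid Z)$ is the average of the same quantity over the ergodic components of $P$, and some component satisfies \eqref{P}. From now on $P$ denotes this component.

\medskip
\noindent\textbf{Step 3. The limit equation is non-degenerate.}
By \eqref{past} and the chain rule,
\begin{equation}\label{nh}
H(w_1\ldots w_n\mid Z)=nh.
\end{equation}
In the same way, minus the logarithm of the conditional probability of $w_1\ldots w_n$ given $Z$ is a Birkhoff sum of a function with mean $h>0$. So it tends to infinity almost surely. Thus, almost surely, the conditional distributions of $w^+$ and $\eta$ given $Z$ have no atoms. In particular $0<\eta<1$.

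If $\alpha$ and $\beta$ are linearly dependent, the equation $\alpha(s)\,?(s)=\beta(s)$ has at most two solutions. But $\eta$ is a solution and its conditional distribution has no atoms. Hence, almost surely, $\alpha$ is a non-zero multiple of $k_\xi$, the quotient $M=\beta/\alpha$ is a non-constant M\"obius map, and $M(\eta)={?(\eta)}$. The random variable $\tau=\log_2|M'(\eta)|$ is therefore finite. Differentiating $D_v^{-1}\circ M\circ A_v$ with $v=w_1\ldots w_n$, we get
\begin{equation}\label{cocycle}
\tau\circ T^n=\tau+\Phi_n,\qquad\Phi_n=n+\log_2A'_{w_1\ldots w_n}(\eta\circ T^n).
\end{equation}
Note that $\Phi_n$ depends only on $w^+$.

\medskip
\noindent\textbf{Step 4. Two consequences of \eqref{cocycle}.}
The variables $\tau\circ T^n$ all have the same distribution, so $\Phi_n/n\to0$ in probability. Put $U_n=w_0w_{-1}\ldots w_{1-n}$. By Lemma \ref{dist} and stationarity,
\begin{equation}\label{lengths}
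\frac1n\log_2|I_{w_1\ldots w_n}|\to-1,\qquad\frac1n\log_2|I_{U_n}|\to-1\qquad\text{in probability.}
\end{equation}

The second consequence is that \emph{$\tau$ is almost surely a function of $w^+$}. The function $\psi(t)=\int\arctan(\tau+t)\,dP$ is strictly increasing. By the ergodic theorem, almost surely
$$\frac1n\sum_{j=1}^n\arctan(\tau\circ T^j+t)\to\psi(t)$$
for all rational $t$. As $\arctan$ is Lipschitz, this then holds for all real $t$. Taking $t=-\tau$, we obtain $\psi(-\tau)=\lim\frac1n\sum_{j=1}^n\arctan\Phi_j$. The right-hand side depends only on $w^+$.

\medskip
\noindent\textbf{Step 5. Two solutions determine $\xi$.}
Enlarge the probability space by a sequence $\tilde w^+=\tilde w_1\tilde w_2\ldots$ such that, given $Z$, the sequences $w^+$ and $\tilde w^+$ are independent and identically distributed. Put $\tilde\eta=\pi(\tilde w^+)$ and $V_n=\tilde w_1\ldots\tilde w_n$. We claim that
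\begin{equation}\label{recover}
H(U_n\mid V_n,w^+)=o(n).
\end{equation}

By Step 3, almost surely $\tilde\eta\in(0,1)$, $\tilde\eta\ne\eta$ and $M(\tilde\eta)={?(\tilde\eta)}$. Since $M$ is a M\"obius map with denominator $k_\xi$,
$$\frac{?(\tilde\eta)-{?(\eta)}}{\tilde\eta-\eta}=M'(\eta)\,\frac{k_\xi(\eta)}{k_\xi(\tilde\eta)}.$$
In particular $M'(\eta)>0$. Put
\begin{equation}\label{gamma}
\gamma=2^{-\tau}\,\frac{?(\tilde\eta)-{?(\eta)}}{\tilde\eta-\eta}.
\end{equation}
Then $k_\xi(\eta)=\gamma k_\xi(\tilde\eta)$, that is,
\begin{equation}\label{xi}
\xi\cdot\bigl(1-2\eta-\gamma(1-2\tilde\eta)\bigr)=\gamma\tilde\eta-\eta.
\end{equation}
The coefficient of $\xi$ is not zero. Otherwise we would also have $\eta=\gamma\tilde\eta$, whence $\gamma=1$ and $\eta=\tilde\eta$.

In \eqref{gamma} and \eqref{xi} replace $\tilde\eta$ by the left endpoint of $I_{V_n}$, and let $\xi_n$ be the resulting value of $\xi$. If a denominator vanishes, put $\xi_n=0$. By Step 4, $\xi_n$ is a function of $V_n$ and $w^+$. The replacement changes $\tilde\eta$ by at most $|I_{V_n}|$ and $?(\tilde\eta)$ by at most $2^{-n}$. For fixed $\eta$ and $\tau$, the solution of \eqref{xi} is a rational function of these two quantities, regular at their true values. So almost surely
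$$\limsup_{n\to\infty}\frac{|\xi_n-\xi|}{|I_{V_n}|+2^{-n}}<\infty.$$

Fix $\varepsilon>0$. The word $V_n$ is distributed like $w_1\ldots w_n$. Hence, by \eqref{lengths}, the event
$$|\xi_n-\xi|\le2^{-(1-\varepsilon)n},\qquad|I_{U_n}|\ge2^{-(1+\varepsilon)n}$$
has probability $1-o(1)$. Recall that $\xi\in I_{U_n}$ and that the Farey intervals of level $n$ do not overlap. So on this event $U_n$ belongs to a list of at most $2\cdot2^{2\varepsilon n}+2$ words determined by $\xi_n$. Off the event there are at most $2^n$ possibilities. Thus $H(U_n\mid V_n,w^+)\le2\varepsilon n+o(n)$, which proves \eqref{recover}.

\medskip
\noindent\textbf{Step 6. The contradiction.}
Let $h_*=H(w_0\mid w^+)$ be the entropy rate of the stationary sequence $(w_i)$. Then
$$H(U_n\mid w^+)=nh_*,\qquad H(V_n)=nh_*+o(n).$$
The word $U_n$ is a function of $Z$. So conditional independence and \eqref{nh} give
$$H(V_n\mid U_n,w^+)\ge H(V_n\mid Z,w^+)=H(V_n\mid Z)=nh.$$
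Combining these relations with \eqref{recover}, we get
\begin{align*}
nh_*+o(n)&\ge H(V_n\mid w^+)\\
&=H(U_n\mid w^+)+H(V_n\mid U_n,w^+)-H(U_n\mid V_n,w^+)\ \ge\ nh_*+nh-o(n).
\end{align*}
This contradicts $h>0$. Hence \eqref{subexp} holds, and Theorem \ref{th3} is proved. \hfill$\square$

\section{Proof of Theorem \ref{th4}}\label{s7}
\begin{proof}
We first derive the basic inequality of \cite[Section 5]{GS} in the form we need. Note that $?(\frac25)<\frac25$ and $?(\frac37)>\frac37$. By Lemma \ref{loc}, if $x$ is the smallest fixed point in $(0,\frac12)$, then $?(y)<y$ on $(0,x)$. If $x$ is the greatest one, then $?(y)>y$ on $(x,\frac12)$. In either case $|x-r_k|<|?(x)-{?(r_k)}|$ for all $k\ge2$ of one fixed parity. For these $k$, \eqref{cf} and \eqref{tail} give
$$2^{S_{k+1}}<2(a_{k+1}+2)q_k^2,\qquad\text{and hence}\qquad2^{S_k}<3q_k^2.$$
Let $n\ge2$. According to the parity of $n$, use the first inequality with $k=n$, or the second with $k=n+1$ together with $q_{n+1}\le(a_{n+1}+1)q_n$. In both cases
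\begin{equation}\label{basic}
a_{n+1}-2\log_2(a_{n+1}+1)<\log_2\frac{q_n^2}{2^{S_n}}+\log_23.
\end{equation}

We bound the right-hand side in two ways, using Lemma \ref{cont}(a). First, $S_n\ge\log q_n/\log\varphi$, so
$$\log_2\frac{q_n^2}{2^{S_n}}\le\kappa\log q_n.$$
Second, $\lambda_1^2/2<\frac{11}8$, and $\lambda_a^2/2^a<(a^2+2)/2^a\le\frac{11}8$ for $a\ge3$, while $\lambda_2^2/4=2^{\kappa'}>\frac{11}8$. So
$$\log_2\frac{q_n^2}{2^{S_n}}\le\sum_{i=1}^n\log_2\frac{\lambda_{a_i}^2}{2^{a_i}}\le\kappa'n.$$
If $t\ge1$ and $a-2\log_2(a+1)<t+\log_23$, then $a=O(t)$, and therefore $a\le t+2\log_2t+O(1)$. Thus \eqref{basic} yields
$$a_{n+1}\le\kappa\log q_n+2\log_2\log q_n+O(1),\qquad a_{n+1}\le\kappa'n+2\log_2n+O(1).$$
The irrationality measure follows from the first bound, \eqref{cf} and Legendre's theorem, as at the end of the proof of Lemma \ref{two}. The indices $n<2$ affect only the constant.
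\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Theorem \ref{th5}]
Every irrational fixed point of $f(x)={?(x)}+c$ satisfies the hypothesis of Lemma \ref{liouv} or of Lemma \ref{two}. So its irrationality exponent is $\infty$ or $2$.

Let $c=2^{-k}$ with $k\ge4$, and take $r=2^{-k}$. Then $q(r)=S(r)=2^k\ge3k+2>s_0$, and
$$|f(r)-r|={?(r)}=2^{1-2^k}\le2^{-1-3k}=\frac1{2S(r)q(r)^2}.$$
Thus $r$ is exceptional for $f$, and Lemma \ref{orbit} gives a Liouville solution.

Now fix a rational $[b_1,\ldots,b_l]\in(0,1)$ and put $r=[b_1,\ldots,b_l,t]$ with $t$ large. Both $S=S(r)$ and $q=q(r)$ grow linearly in $t$, so $2^{1-S}\le1/(2Sq^2)$. Choose $c\in2^{2-S}\mathbb Z$ with $|?(r)+c-r|\le2^{1-S}$. For this $c$ we have $s_0\le S$, so $r$ is exceptional for $f$. By Lemma \ref{orbit} there is a Liouville solution within $q^{-2}$ of $r$. As $t\to\infty$, these solutions tend to $[b_1,\ldots,b_l]$. Hence the Liouville solutions, taken over all dyadic $c$, are dense in $[0,1]$. If they tend to a fixed point of $?(x)$, then $c=x-{?(x)}\to0$ by continuity.
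\end{proof}

\begin{thebibliography}{99}
\bibitem{Den} A. Denjoy, \emph{Sur une fonction r\'eelle de Minkowski}, J. Math. Pures Appl. 17 (1938), 105--151.
\bibitem{DKM} A. A. Dushistova, I. D. Kan, N. G. Moshchevitin, \emph{Differentiability of the Minkowski question mark function}, J. Math. Anal. Appl. 401 (2013), 774--794.
\bibitem{Fur} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.
\bibitem{GS} D. Gayfulin, N. Shulga, \emph{Diophantine properties of fixed points of Minkowski question mark function}, Acta Arith. 195 (2020), 367--382. Statements are numbered as in arXiv:1811.10139.
\bibitem{Khin} A. Ya. Khinchin, \emph{Continued Fractions}, Dover, 1997.
\bibitem{Mosh} N. G. Moshchevitin, \emph{On some open problems in Diophantine approximation}, arXiv:1202.4539.
\bibitem{PS} A. J. van der Poorten, J. Shallit, \emph{Folded continued fractions}, J. Number Theory 40 (1992), 237--250.
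\bibitem{Salem} R. Salem, \emph{On some singular monotonic functions which are strictly increasing}, Trans. Amer. Math. Soc. 53 (1943), 427--439.
\bibitem{Sh} N. Shulga, \emph{Derivative of the iterations of Minkowski question mark function in special points}, arXiv:2104.08897.
\bibitem{Wu} M. Wu, \emph{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. 189 (2019), 707--751.
\end{thebibliography}

\end{document}
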